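\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\torus}{{\mathbb T}^d_r}
\newcommand{\sT}{{\scriptscriptstyle{\mathbb T}}}
\newcommand{\sZ}{{\scriptscriptstyle{\mathbb Z}}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\LC}{{\rm LC}}
\newcommand{\e}{{\rm e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Long cycles of percolation on high-dimensional tori:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

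\begin{abstract}
Van der Hofstad and Sapozhnikov (2014) showed that the long cycles of critical percolation on a high-dimensional torus of volume $V$ behave like the cycles of the critical Erd\H{o}s-R\'enyi random graph. A given vertex lies on one with probability of order $V^{-2/3}$. Those in large clusters have length of order $V^{1/3}$, and their number is tight.

We give a short proof of their four main theorems under the same hypothesis on the lattice two-point function. The lower bound comes from an inequality for non-contractible cycles that holds in every dimension. The upper bound comes from one gluing estimate on $\Z^d$, which requires control of a single open path instead of a whole cluster. The only high-dimensional results we quote are the classical mean-field bounds on the susceptibility and the cluster size.
\end{abstract}

\section{Introduction and results}

Critical percolation on a high-dimensional torus has much in common with the critical Erd\H{o}s-R\'enyi random graph. On a torus with $V$ vertices, the largest clusters have size of order $V^{2/3}$ and diameter of order $V^{1/3}$ \cite{BCHSS1,BCHSS2,HH1,HH2}. Their rescaled sizes were recently shown \cite{BN} to have the limit found by Aldous \cite{Al} for the random graph.

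The metric scaling limit of the random graph contains macroscopic cycles \cite{ABG}, and van der Hofstad and Sapozhnikov \cite{HS} identified their counterparts on the torus. Their proof uses the arm exponents and the regularity theory of Kozma and Nachmias \cite{KN1,KN2}, as well as a family of estimates on connections of bounded length. Here we prove the same theorems without these tools. In Section~\ref{sec-dis} we compare the argument with \cite{HS} and with later work.

\subsection{Percolation in high dimensions}

We consider nearest-neighbor bond percolation with parameter $p$ on $\Z^d$ and on $\torus=(\Z/r\Z)^d$, and put $V=r^d$. We write $\PP_p$ for either law and $p_c$ for the critical value of $\Z^d$. The clusters of $x$ in the two graphs are $\cC_\sZ(x)$ and $\cC_\sT(x)$. The probabilities of $\{0\conn x\}$ are $\tau_{\sZ,p}(x)$ and $\tau_{\sT,p}(x)$, and their sums over $x$ are $\chi_{\sZ,p}$ and $\chi_{\sT,p}$. \emph{When $p$ is omitted, it equals $p_c$.}

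Let $|x|$ be the supremum norm, minimized over representatives if $x\in\torus$, and let $\br{x}=1+|x|$. Put $Q_s(x)=\{y\colon |y-x|\le s\}$ and $\partial Q_s(x)=\{y\colon |y-x|=\lfloor s\rfloor\}$. We drop the center when it is $0$. As in \cite{HS}, the hypothesis is that $d>6$ and that, for some $D_1,D_2\in(0,\infty)$,
\begin{equation}\label{eq:hyp}
D_1\br{x}^{2-d}\le\tau_\sZ(x)\le D_2\br{x}^{2-d}\qquad\text{for all }x\in\Z^d.
\end{equation}
This is known for $d\ge 11$ \cite{Ha,FH}. It also holds for sufficiently spread-out models with $d>6$ \cite{HHS}, which we address in Remark~\ref{rem:spread}. Constants $c,C\in(0,\infty)$ depend only on $d,D_1,D_2$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$.

\subsection{Main results}

A \emph{path} may repeat vertices but not edges, and a \emph{cycle} is a closed path of positive length. A cycle is \emph{long} if it meets $\partial Q_{r/4}(x)$ for each of its vertices $x$. Let $Y_\delta$ be the least number of edges whose removal destroys all open long cycles in clusters with more than $\delta V^{2/3}$ vertices.

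The following four statements are \cite[Theorems 1.1--1.4]{HS}. They hold uniformly in $r\ge2$ (for $r=1$ there are no edges).

\begin{theorem}[Vertices on long cycles]\label{thm:1}
Assume \eqref{eq:hyp}. For all $x\in\torus$,
\[
\PP(x\text{ is on an open long cycle})\asymp V^{-2/3}.
\]
Hence the expected number of vertices on open long cycles is of order $V^{1/3}$.
\end{theorem}

\begin{theorem}[Length of long cycles]\label{thm:2}
Assume \eqref{eq:hyp}. For all $\varepsilon,\delta>0$,
\begin{align}
\PP\big(\text{a cluster of size}>\delta V^{2/3}\text{ contains a long cycle of length}\le\varepsilon V^{1/3}\big)&\le C\varepsilon/\delta,\label{eq:2a}\\
\PP\big(\text{there is an open long cycle of length}\ge\varepsilon^{-1}V^{1/3}\big)&\le C\varepsilon.\label{eq:2b}
\end{align}
\end{theorem}

\begin{theorem}[Number of long cycles]\label{thm:3}
Assume \eqref{eq:hyp}. For all $\delta>0$, we have $\EE[Y_\delta]\le C/\delta$.
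\end{theorem}

\begin{theorem}[Presence and absence of long cycles]\label{thm:4}
Assume \eqref{eq:hyp}.\\
(a) With probability greater than $c$, there is an open long cycle of length greater than $cV^{1/3}$.\\
(b) For all $\delta>0$, we have $\PP(Y_\delta=0)\ge \e^{-C/\delta}$.
\end{theorem}

Finitely many values of $r$ can be absorbed in the constants, so from now on $r\ge4$.

\subsection{Related results on critical percolation}

We deduce the main results from two theorems on connection probabilities. Both are known \cite{HS,HMS,PS}. Since they carry much of the difficulty, we prove them in full. On $\Z^d$, let
\[
\tau^n_p(y)=\PP_p(0\conn y\text{ in }Q_n),\qquad \varphi_p(n)=\sum_{y\in\partial Q_n}\tau^n_p(y).
\]

\begin{theorem}[Connections on the lattice]\label{thm:Z}
Assume \eqref{eq:hyp}.\\
(a) For all $n\ge1$, we have $\varphi_{p_c}(n)\le C$.\\
(b) For all $p<p_c$ and $x\in\Z^d$, we have $\tau_{\sZ,p}(x)\le C\br{x}^{2-d}\e^{-c|x|\sqrt{p_c-p}}$.
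\end{theorem}

On $\torus$, let $\nabla=\max_x(\tau_\sT*\tau_\sT*\tau_\sT)(x)$. Let $\Delta(x)$ be the event that some open path from $0$ to $x$ visits $\partial Q_{r/4}$, where $x=0$ is allowed.

\begin{theorem}[Connections on the torus]\label{thm:T}
Assume \eqref{eq:hyp}.\\
(a) We have $\chi_\sT\le CV^{1/3}$ and $\nabla\le C$.\\
(b) For all $x\in\torus$ and $p<p_c$,
\[
\PP(\Delta(x))\le CV^{-2/3},\qquad \PP_p(\Delta(x))\le\frac{C}{(p_c-p)V}.
\]
\end{theorem}

\subsection{Discussion}\label{sec-dis}

\paragraph{The lattice estimates.}
In \cite{HS}, Theorem~\ref{thm:Z}(a) is obtained by adapting the regularity analysis of \cite{KN2}. It also follows from the half-space estimates of Chatterjee and Hanson \cite{CH}; see \cite{CW}, where these are applied to large loops in $\Z^d$. Part (b) is due to Hutchcroft, Michta and Slade \cite{HMS}, who use both \cite{KN2} and \cite{CH}.

The shortest earlier proof of Theorem~\ref{thm:Z} that we know, and the closest to ours, is that of Panis and Schapira \cite{PS}. They reverse the Simon--Lieb inequality by summing over incompatible pivotal events at the boundary, and then, as in \cite{DP}, compare with the susceptibility. We follow this plan, whose gluing step goes back to \cite{AN,KN2}. Their argument covers arbitrary sets in place of boxes. It requires the boundary point to be both regular and escapable, where regularity concerns the volume of the whole cluster and rests on the estimates of Aizenman \cite{Ai}.

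We ask only that \emph{one path} be sparse near its endpoint. This takes a single moment bound, and the Harris inequality accounts for the rest of the cluster. The escape route is a straight segment. The result is one inequality, Lemma~\ref{l:glue}, from which both parts of Theorem~\ref{thm:Z} follow at once.

\paragraph{The lower bound.}
Even with the lattice estimates in hand, the lower bound in \cite{HS} takes three steps: a second moment estimate on $\Z^d$, a diagrammatic bound on the error in a coupling that keeps track of lengths, and a modification inside a large box. We replace all three. The unwrapped torus cluster is a bounded random subset of $\Z^d$, so at $p_c$ it must violate the finite-size criterion for exponential decay \cite{Ham,DT}. Every edge through which it can be left closes a non-contractible cycle. This gives Proposition~\ref{p:lower}, which we have not found in the literature.

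\paragraph{The remaining steps.}
Theorem~\ref{thm:T} is proved without the intrinsic arm exponent \cite{KN1} or the torus lace expansion \cite{BCHSS2}. We sum over lifts as in \cite{HMS}, split a spanning tree as in \cite{Hu1}, and apply Gr\"onwall's inequality. Constraints on lengths are removed by thinning, a comparison in $p$ in the spirit of \cite{Sa}. In Theorem~\ref{thm:4}(b), the Harris inequality replaces the second exploration algorithm of \cite{HS}.

We retain from \cite{HS} the cut at $\partial Q_{r/4}$, the deduction of Theorem~\ref{thm:2}, the diagram for Theorem~\ref{thm:4}(a), and the use of a randomly rooted depth-first search with Jensen's inequality. Their auxiliary estimates for paths and cycles of bounded length are reproved only where needed.

\paragraph{Organization of this paper.}
Section~\ref{sec:prel} contains the tools. Sections~\ref{sec:1}--\ref{sec:34} derive the main results from Theorem~\ref{thm:T}. Theorems~\ref{thm:Z} and~\ref{thm:T} are proved in Sections~\ref{sec:Z} and~\ref{sec:T}, which do not depend on Sections~\ref{sec:1}--\ref{sec:34}.

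\section{Preliminary results}\label{sec:prel}

\subsection{Unwrapping the torus cluster}

We use a version of the coupling in \cite{BS,HH1}. Let $\pi\colon\Z^d\to\torus$ be the projection. Given a configuration on the torus, we grow a set $S\subset\Z^d$ on which $\pi$ is injective, starting from $S=\{0\}$.

As long as there is an unexamined lattice edge $\{u,v\}$ with $u\in S$ and $\pi(v)\notin\pi(S)$, we examine the first such edge in a fixed order. We give it the state of its projection, and add $v$ to $S$ if it is open. When no such edge remains, we sample all unexamined lattice edges independently. For the final set $S$, a \emph{seam} is a lattice edge $\{u,v\}$ with
\[
u\in S,\qquad v\notin S,\qquad \pi(v)\in\pi(S).
\]

\begin{proposition}[Properties of the unwrapping]\label{p:coupling}
The lattice configuration has law $\PP_p$. The set $S$ is connected by examined open edges, every open edge leaving $S$ is a seam, and $\pi(S)=\cC_\sT(0)$. In particular,
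\begin{equation}\label{eq:lift}
|\cC_\sT(0)|\le|\cC_\sZ(0)|,\qquad \tau_{\sT,p}(x)\le\sum_{y\in\pi^{-1}(x)}\tau_{\sZ,p}(y).
\end{equation}
\end{proposition}

\begin{proof}
No torus edge is consulted twice. Indeed, suppose that we are about to examine $\{u,v\}$, and that an edge $\{u',v'\}$ with the same projection was examined earlier from $u'\in S$. Since $\pi(v)\notin\pi(S)$, we have $\pi(u')=\pi(u)$. Hence $u'=u$ and $v'=v$, a contradiction. So the procedure stops, and each examined edge is open with probability $p$ given the past. This identifies the law.

The set $S$ is connected by construction. At the end, every edge leaving $S$ that is not a seam has been examined and found closed. Their projections include all torus edges leaving $\pi(S)$, so $\pi(S)=\cC_\sT(0)$.
\end{proof}

\subsection{Previous results}

We use the Harris and BK inequalities and Russo's formula \cite[Chapter 2]{Gr}, and write $A\circ B$ for disjoint occurrence. Summing \eqref{eq:hyp} gives, for $x\in\Z^d$ and $s\ge1$,
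\begin{equation}\label{eq:sums}
\sum_{y\in Q_s(x)}\tau_\sZ(y)\le Cs^2,\qquad (\tau_\sZ*\tau_\sZ)(x)\le C\br{x}^{4-d}.
\end{equation}
Since $d>6$, the triangle condition $(\tau_\sZ*\tau_\sZ*\tau_\sZ)(0)<\infty$ follows. We quote two of its classical consequences.

\begin{theorem}[Mean-field bounds \cite{AN,BA}; see also \cite{Hu2}]\label{thm:MF}
Under the triangle condition, for all $p<p_c$ and $n\ge1$,
\[
\chi_{\sZ,p}\le C/(p_c-p),\qquad \PP(|\cC_\sZ(0)|\ge n)\le Cn^{-1/2}.
\]
\end{theorem}

We also need three elementary facts. First, cut a path from $0$ to $x$ at its first visit to $\partial Q_n$, apply the BK inequality, and repeat. This gives Hammersley's bound \cite{Ham}
\begin{equation}\label{eq:ham}
\tau_{\sZ,p}(x)\le\varphi_p(n)^j\sup_{|z|\ge|x|-jn}\tau_{\sZ,p}(z)\qquad\text{if }|x|\ge jn.
\end{equation}
As $\tau_\sZ$ does not decay exponentially, $\varphi_{p_c}(n)\ge1$ for all $n$.

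Second, on any finite graph, Russo's formula and the BK inequality give
\begin{equation}\label{eq:russo}
\frac{\rm d}{{\rm d}p}\PP_p(0\conn x)\le\sum_{u\sim v}\PP_p(0\conn u)\PP_p(v\conn x),
\end{equation}
where the sum is over ordered pairs of neighbors. Integrate this in a box and let the box grow. By \eqref{eq:sums}, we get $\tau_\sZ(x)-\tau_{\sZ,p}(x)\le C(p_c-p)\br{x}^{4-d}$. By \eqref{eq:hyp}, there is therefore a constant $c_0>0$ such that
\begin{equation}\label{eq:lowersum}
\sum_{x\in Q_\ell}\tau_{\sZ,p}(x)\ge c\ell^2\qquad\text{for }p<p_c\text{ and }1\le\ell\le c_0(p_c-p)^{-1/2}.
\end{equation}

The third fact holds on both graphs.

\begin{lemma}[The first open subgraph]\label{l:first}
Fix a finite list of finite connected subgraphs containing $0$. Let $\Gamma$ be the first of them whose edges are all open, if there is one. Then, for every vertex $v$ and every possible value $\gamma$ of $\Gamma$,
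\[
\PP_p(0\conn v\mid\Gamma=\gamma)\le\sum_{u\in\gamma}\PP_p(u\conn v).
\]
\end{lemma}

\begin{proof}
Given that $\gamma$ is open, $\{\Gamma=\gamma\}$ is a decreasing event of the other edges. If $0\conn v$, then those other edges connect $v$ to some vertex $u\in\gamma$, which is an increasing event. Apply the Harris inequality and sum over $u$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

Let $\LC_k(x)$ be the event that $x$ is on an open long cycle of length at most $k$, where $0<k\le\infty$.

\begin{proposition}[Upper bound]\label{p:upper}
Assume \eqref{eq:hyp}. Then $\PP(\LC_k(0))\le C\min\{k/V,V^{-2/3}\}$.
\end{proposition}

\begin{proof}
Since $\LC_k(0)\subset\Delta(0)$, Theorem~\ref{thm:T}(b) gives the bound $CV^{-2/3}$. For the other bound we may assume $1\le k<\infty$. Close each open edge independently with probability $1/(2k)$. The result is percolation with $p=p_c-p_c/(2k)$, and a cycle of length at most $k$ survives with probability at least $1/2$. Hence $\PP(\LC_k(0))\le2\PP_p(\Delta(0))\le Ck/V$.
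\end{proof}

Call a cycle \emph{winding} if it is vertex-self-avoiding and its lift to $\Z^d$ is not closed. Such a cycle is long, because its lift from any starting vertex travels a distance at least $r$. Let $W_x$ be the event that $x$ is on an open winding cycle.

The next proposition uses only that $\chi_{\sZ,p_c}=\infty$. This is immediate from \eqref{eq:hyp}, and it is true in every dimension $d\ge2$ \cite{AN}.

\begin{proposition}[Lower bound]\label{p:lower}
For every $d\ge2$,
\[
\EE\big[|\cC_\sT(0)|;W_0\big]\ge\frac1{2d}\qquad\text{and}\qquad\PP(W_0)\ge\frac{1}{4d^2\chi_\sT^2\nabla}.
\]
\end{proposition}

\begin{proof}
Unwrap the cluster of $0$, and let $N$ be the number of seams.

\emph{Step 1: $p_c\EE N\ge1$.} The set $S$ is connected and has at most $V$ vertices, so $S\subset Q_{V-1}$. Let $x\in\Z^d$ with $|x|\ge V$. An open lattice path from $0$ to $x$ leaves $S$ for the last time through a seam $\{u,v\}$, and then uses only edges with no endpoint in $S$. Given the exploration, the seam is open with probability at most $p_c$, and the latter edges are unexamined. Therefore
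\[
\tau_\sZ(x)\le p_c\,\EE[N]\max_{v\in Q_V}\tau_\sZ(x-v).
\]
If $p_c\EE N<1$, iteration shows that $\tau_\sZ$ decays exponentially, contradicting $\chi_{\sZ,p_c}=\infty$.

\emph{Step 2: seams close winding cycles.} Let $\{u,v\}$ be a seam, and let $v'\in S$ satisfy $\pi(v')=\pi(v)$. Follow a self-avoiding path of examined open edges from $v'$ to $u$, and then step to $v$. Since $\pi$ is injective on $S$ and $v\ne v'$, the projection is a winding cycle. All its edges are open, except possibly $e=\pi(\{u,v\})$.

Thus, with $a=\pi(u)$, the event $\{0\conn a\}\cap W_a$ occurs once $e$ is declared open. Call this property $A(a,e)$. It does not depend on the state of $e$, so $p_c\PP(A(a,e))\le\PP(0\conn a,W_a)$. Distinct seams give distinct pairs $(a,e)$. By Step 1 and translation invariance,
\[
1\le p_c\EE N\le2d\sum_{a\in\torus}\PP(0\conn a,W_a)=2d\,\EE\big[|\cC_\sT(0)|;W_0\big].
\]

\emph{Step 3: removing the weight.} On $W_0$, let $\Gamma$ be the first open winding cycle through $0$ in a fixed order, and let $|\Gamma|$ be its number of vertices. If $u,v\in\Gamma$, then $\{0\conn u\}\circ\{u\conn v\}\circ\{v\conn0\}$ occurs. Hence $\EE[|\Gamma|^2;W_0]\le\nabla$. By Lemma~\ref{l:first} and the Cauchy--Schwarz inequality,
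\[
\frac1{2d}\le\EE\big[|\cC_\sT(0)|;W_0\big]\le\chi_\sT\,\EE\big[|\Gamma|;W_0\big]\le\chi_\sT\sqrt{\nabla\,\PP(W_0)}.\qedhere
\]
\end{proof}

The two propositions and Theorem~\ref{thm:T}(a) give
\begin{equation}\label{eq:main}
cV^{-2/3}\le\PP(W_0)\le\PP(\LC_\infty(0))\le CV^{-2/3},
\end{equation}
which proves Theorem~\ref{thm:1}.\qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

Let $k=\varepsilon V^{1/3}$. If $\cC_\sT(x)$ contains a long cycle of length at most $k$, follow an open path from $x$ until it first meets this cycle, say at $z$. Then $\{x\conn z\}\circ\LC_k(z)$ occurs. By the BK inequality and Proposition~\ref{p:upper}, the expected number of such $x$ is at most $V\chi_\sT\cdot Ck/V\le C\varepsilon V^{2/3}$. On the event in \eqref{eq:2a} there are more than $\delta V^{2/3}$ of them, so Markov's inequality gives \eqref{eq:2a}.

A cycle of length at least $\varepsilon^{-1}V^{1/3}$ has at least $(d\varepsilon)^{-1}V^{1/3}$ vertices. So \eqref{eq:2b} follows from Theorem~\ref{thm:1} and Markov's inequality.\qed

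\section{Proof of Theorems~\ref{thm:3} and \ref{thm:4}}\label{sec:34}

\subsection{Proof of Theorem~\ref{thm:4}(a): presence of long cycles}

Let $M$ be the number of $x$ for which $W_x\setminus\LC_{\eta V^{1/3}}(x)$ occurs. By \eqref{eq:main} and Proposition~\ref{p:upper}, we can fix $\eta>0$ so that $\EE M\ge cV^{1/3}$. Since $\PP(M>0)\ge(\EE M)^2/\EE[M^2]$, it suffices to prove that
\begin{equation}\label{eq:second}
\sum_{y\in\torus}\PP(W_0\cap W_y)\le CV^{-1/3}.
\end{equation}

The events $W_0\circ W_y$ contribute at most $V\PP(W_0)^2\le CV^{-1/3}$. In the remaining case, there are open winding cycles $\gamma\ni0$ and $\gamma'\ni y$ that share an edge. Follow $\gamma'$ from $y$ in both directions until it meets $\gamma$, at $u$ and $v$. If $y\in\gamma$, take $u=v=y$. The vertices $0,u,v$ cut $\gamma$ into three arcs, some possibly trivial. These arcs and the two paths from $y$ are edge-disjoint.

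The lift of one of the arcs has endpoints at distance at least $r/3$, so this arc realizes a translate of an event $\Delta(\cdot)$. Apply the BK inequality and Theorem~\ref{thm:T}(b), and sum over $y$. The contribution of this case is at most
\[
CV^{-2/3}\sum_{u,v}(\tau_\sT*\tau_\sT)(v-u)\Big[\tau_\sT(v-u)\tau_\sT(v)+\tau_\sT(u)\tau_\sT(v)+\tau_\sT(u)\tau_\sT(v-u)\Big].
\]
Each of the three sums is at most $\chi_\sT\nabla\le CV^{1/3}$. This proves \eqref{eq:second}.\qed

\subsection{Proof of Theorems~\ref{thm:3} and \ref{thm:4}(b): number and absence of long cycles}

Order the vertices of the torus uniformly at random, independently of the configuration, and run a depth-first search. From the current vertex, examine the first unexamined edge leading to an unvisited vertex, and cross it if it is open. If there is no such edge, return to the parent. When a tree is finished, start a new one at the first unvisited vertex.

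The examined open edges form a rooted spanning tree of each cluster. Given the configuration, each root is uniform in its cluster. Let $\mathcal F$ be the $\sigma$-field generated by the ordering and the record of the search. Given $\mathcal F$, the unexamined edges are independent and open with probability $p_c$.

Every unexamined edge $\{a,b\}$ joins a vertex to one of its descendants. Indeed, if $a$ is visited first, then $b$ must be visited before the search leaves $a$ for good. Hence every open edge joins a vertex to a descendant. It follows that every connected open subgraph has a \emph{top}, that is, a vertex of which all its other vertices are descendants. To see this, take a vertex $z$ of least depth in the subgraph, and note that an open edge can leave the subtree of $z$ only towards a strict ancestor of $z$.

Let $I$ be the set of tops of open long cycles in clusters of size greater than $\delta V^{2/3}$. If $z\in I$ and $x$ is the root of its cluster, then the tree path from $x$ to $z$ shares no edge with a cycle whose top is $z$. Averaging over the root gives
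\begin{equation}\label{eq:I}
\EE|I|\le\frac1{\delta V^{2/3}}\sum_{x,z}\PP\big(\{x\conn z\}\circ\LC_\infty(z)\big)\le\frac{V\chi_\sT\cdot CV^{-2/3}}{\delta V^{2/3}}\le\frac C\delta.
\end{equation}
Removing all edges at vertices of $I$ shows that $Y_\delta\le2d|I|$. This proves Theorem~\ref{thm:3}.

Next, an open cycle with top $z$ uses an unexamined edge at $z$. Indeed, consider a piece of the cycle between consecutive visits to $z$. Its interior has a top of its own, and so lies in the subtree of a single child of $z$. The first and last edges of the piece are distinct, and only one tree edge joins $z$ to that subtree. Therefore
\[
q_z:=\PP(z\in I\mid\mathcal F)\le1-(1-p_c)^{2d},\qquad\text{and so}\qquad 1-q_z\ge\e^{-Cq_z}.
\]
The trees and their sizes are $\mathcal F$-measurable. Given $\mathcal F$, the events $\{z\in I\}$ are thus increasing in the unexamined edges. By the Harris inequality, Jensen's inequality and \eqref{eq:I},
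\[
\PP(Y_\delta=0)\ge\PP(I=\varnothing)\ge\EE\prod_z(1-q_z)\ge\EE\,\e^{-C\sum_zq_z}\ge\e^{-C\EE|I|}\ge\e^{-C/\delta}.
\]
This proves Theorem~\ref{thm:4}(b).\qed

\section{Proof of Theorem~\ref{thm:Z}}\label{sec:Z}

In this section we work on $\Z^d$ and omit the subscript $\Z$. Take $p\in[p_c/2,p_c)$ so close to $p_c$ that
\[
\ell=\lfloor c_0(p_c-p)^{-1/2}\rfloor\ge1,\qquad\text{and let}\qquad L=\min\{n\ge1\colon\varphi_p(n)\le1/2\}.
\]
By Theorem~\ref{thm:MF}, $\sum_n\varphi_p(n)\le\chi_p\le C\ell^2$. In particular, $L$ is finite.

\subsection{Preparatory lemmas}

Fix $1\le n<L$. For $y\in\partial Q_n$, let $\Gamma_y$ be the first open vertex-self-avoiding path from $0$ to $y$ in $Q_n$, in a fixed order. Let $G_y$ be the event that $\Gamma_y$ exists and has at most $s^{5/2}$ vertices in $Q_s(y)$ for every integer $s\ge K$.

\begin{lemma}[Most paths are sparse near their endpoint]\label{l:sparse}
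There is a $K$, independent of $p$ and $n$, such that $\sum_{y\in\partial Q_n}\PP_p(G_y)\ge\varphi_p(n)/2$.
\end{lemma}

\begin{proof}
We first compare vertices near the boundary with vertices on it, in the spirit of \cite[Lemma 1.1]{KN2}. Let $u\in Q_n$ with $j=n-|u|\le s$. The box $Q_j(u)$ lies in $Q_n$, and one of its $2d$ faces lies in $\partial Q_n$. Since $j<L$, we have $\varphi_p(j)\ge1/2$. By symmetry, the expected number of vertices of this face that are connected to $u$ in $Q_j(u)$ is at least $1/(4d)$. The Harris inequality gives $\tau^n_p(u)\le4d\sum_{z\in\partial Q_n\cap Q_s(u)}\tau^n_p(z)$, and hence
\begin{equation}\label{eq:layer}
\sum_{y\in\partial Q_n}\ \sum_{u\in Q_n\cap Q_s(y)}\tau_p^n(u)\le4d\,|Q_s|^2\varphi_p(n).
\end{equation}

Now we use the usual moment bound for occupation times. Let $m=4d+4$, and let $X_{y,s}$ be the number of vertices of $\Gamma_y$ in $Q_s(y)$, or $0$ if $\Gamma_y$ does not exist. List any $m+1$ of these vertices as $u_0,\dots,u_m$, in the order in which they are visited. Then
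\[
\{0\conn u_0\text{ in }Q_n\}\circ\{u_0\conn u_1\}\circ\dots\circ\{u_{m-1}\conn u_m\}
\]
occurs. By the BK inequality, \eqref{eq:sums} and \eqref{eq:layer},
\[
\sum_{y\in\partial Q_n}\EE_p\binom{X_{y,s}}{m+1}\le Cs^{2m+2d}\varphi_p(n).
\]
If $s\ge m+1$ and $X_{y,s}>s^{5/2}$, the binomial coefficient is at least $cs^{5m/2}$. Therefore
\[
\sum_{y\in\partial Q_n}\PP_p(X_{y,s}>s^{5/2})\le Cs^{2d-m/2}\varphi_p(n)=Cs^{-2}\varphi_p(n).
\]
Sum over $s\ge K$ and take $K$ large.
\end{proof}

\begin{lemma}[Gluing]\label{l:glue}
There is an integer $R$, independent of $p$ and $n$, such that
\begin{equation}\label{eq:glue}
\varphi_p(n)\le\frac{C}{\ell^2}\sum_{x\colon n+R-\ell\le|x|\le n+R+\ell}\tau_p(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $R\ge K$. For each $y\in\partial Q_n$, choose a face of $Q_n$ containing $y$. Let $\sigma_y$ be the straight segment of $R$ edges that starts at $y$ and points outwards, perpendicular to this face. Call its other endpoint $y'$, so that $|y'|=n+R$. The segments are pairwise disjoint and have no edge in $Q_n$. Define
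\[
E_{y,x}=\{0\conn y\text{ in }Q_n,\ y'\conn x,\ 0\not\conn x\}.
\]

\emph{Step 1: an upper bound.} Let $F_{y,x}$ consist of the configurations obtained from those in $E_{y,x}$ by opening $\sigma_y$. Then $\PP_p(F_{y,x})\ge p^R\PP_p(E_{y,x})$. On $F_{y,x}$ we have $0\conn x$, and every open path from $0$ to $x$ uses an edge of $\sigma_y$.

Suppose that $F_{y,x}$ and $F_{z,x}$ both occur, with $y\ne z$. Follow an open path from $x$ to $0$ until it first meets $\sigma_y\cup\sigma_z$, say in $\sigma_y$. Continue along $\sigma_y$ to $y$, and then inside $Q_n$ to $0$. This connection uses no edge of $\sigma_z$, a contradiction. So for fixed $x$ the events $F_{y,x}$ are disjoint, and
\begin{equation}\label{eq:disjoint}
\sum_{y\in\partial Q_n}\PP_p(E_{y,x})\le p^{-R}\tau_p(x).
\end{equation}

\emph{Step 2: a lower bound.} Condition on the finite set $\cC(0)=A$ and on the states of all edges touching it. This determines $G_y$, and the other edges remain independent. On $G_y$, the event $E_{y,x}$ occurs if $y'$ and $x$ are joined by an open path with no vertex in $A$. For a fixed set $A$, the BK inequality shows that this has probability at least
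\[
\tau_p(x-y')-\sum_{v\in A}\tau(v-y')\tau(x-v).
\]
Summing over $x\in Q_\ell(y')$ and using \eqref{eq:lowersum} and \eqref{eq:sums}, we obtain
\begin{equation}\label{eq:avoid}
\sum_{x\in Q_\ell(y')}\PP_p(E_{y,x})\ge\ell^2\,\EE_p\big[c-CU_y;G_y\big],\qquad U_y=\sum_{v\in\cC(0)}\tau(v-y'),
\end{equation}
with $c$ and $C$ independent of $R$.

Every $u\in Q_n$ satisfies $|u-y'|\ge R$, and hence $|u-y|\le2|u-y'|$. On $G_y$, at most $(2^{i+2}R)^{5/2}$ vertices $u$ of $\Gamma_y$ therefore satisfy $2^iR\le|u-y'|<2^{i+1}R$. By Lemma~\ref{l:first}, \eqref{eq:sums} and $d\ge7$, we have on $G_y$ that
\[
\EE_p[U_y\mid\Gamma_y]\le\sum_{u\in\Gamma_y}(\tau*\tau)(u-y')\le C\sum_{i\ge0}(2^iR)^{5/2+4-d}\le CR^{-1/2}.
\]
As $G_y$ is determined by $\Gamma_y$, we can fix $R$ so large that the right side of \eqref{eq:avoid} is at least $c\ell^2\PP_p(G_y)/2$. Now sum over $y$, and apply Lemma~\ref{l:sparse} and \eqref{eq:disjoint}. Every $x\in Q_\ell(y')$ lies in the shell in \eqref{eq:glue}, and $p^{-R}\le(2/p_c)^R$. This proves the lemma.
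\end{proof}

\subsection{Proof of Theorem~\ref{thm:Z}(a) and (b)}

Since $\chi_p\le C\ell^2$, Lemma~\ref{l:glue} gives $\varphi_p(n)\le C$ for $1\le n<L$. Fix $n$. Each $\varphi_p(j)$ is a polynomial in $p$ with $\varphi_{p_c}(j)\ge1$, so $n<L$ when $p$ is close to $p_c$. Letting $p\uparrow p_c$ proves (a).

Next, sum \eqref{eq:glue} over $1\le n<L$. Each $x$ is counted at most $2\ell+1$ times, so
\[
\frac{L-1}2\le\frac{C(2\ell+1)\chi_p}{\ell^2}\le C\ell.
\]
Thus $L\le C(p_c-p)^{-1/2}$. Apply \eqref{eq:ham} with $n=L$ and $j=\lfloor|x|/(2L)\rfloor$, and then \eqref{eq:hyp}, to get $\tau_p(x)\le C2^{-j}\br{x}^{2-d}$. This is (b) for $p$ close to $p_c$. For smaller $p$ it follows by monotonicity, after decreasing $c$.\qed

\section{Proof of Theorem~\ref{thm:T}}\label{sec:T}

Identify $x\in\torus$ with a representative of least norm, so that $|x+rz|\ge r|z|/2$ for all $z\in\Z^d$. For $p<p_c$, \eqref{eq:lift} and Theorem~\ref{thm:Z}(b) give
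\begin{equation}\label{eq:sub}
\tau_{\sT,p}(x)\le\tau_{\sZ,p}(x)+Cr^{2-d}\sum_{j\ge1}j\,\e^{-cjr\sqrt{p_c-p}}\le\tau_{\sZ,p}(x)+\frac{C}{(p_c-p)V},
\end{equation}
because $\sum_{j\ge1}j\e^{-aj}\le a^{-2}$ for $a>0$.

\begin{proof}[Proof of Theorem~\ref{thm:T}(a)]
\emph{Step 1: the susceptibility.} Let $H$ be the event that some cluster of the torus has more than $n$ vertices. By Markov's inequality, \eqref{eq:lift} and Theorem~\ref{thm:MF}, $\PP(H)\le CVn^{-3/2}$. Choose an integer $n\asymp V^{2/3}$ for which this is at most $1/2$.

Consider a rooted tree with degrees at most $2d$ and at least $n$ edges. Take a deepest vertex whose subtree has at least $n$ edges. This subtree has at most $2dn$ edges, and removing them leaves a rooted tree. If $|\cC_\sT(0)|>2dn(j+1)$, we can do this $j$ times to a spanning tree rooted at $0$ and still retain at least $n$ edges. By the BK inequality,
\[
\PP\big(|\cC_\sT(0)|>2dn(j+1)\big)\le\PP(|\cC_\sT(0)|>n)\,\PP(H)^j\le Cn^{-1/2}2^{-j}.
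\]
Consequently,
\[
\chi_\sT\le\sum_{i=1}^{2dn}Ci^{-1/2}+2dn\sum_{j\ge0}Cn^{-1/2}2^{-j}\le C\sqrt n\le CV^{1/3}.
\]

\emph{Step 2: the triangle.} Let $g(x)=\br{x}^{2-d}+V^{-2/3}$ and $f(p)=\max_x\tau_{\sT,p}(x)/g(x)$. At $p_0=p_c(1-V^{-1/3})$, we have $f(p_0)\le C$ by \eqref{eq:sub}.

In each term of \eqref{eq:russo}, one of $\br{u}$ and $\br{x-v}$ is at least $\br{x}/2$. Bound the corresponding factor by $2^{d-2}f(p)g(x)$ and sum the other one. For $p_0\le p\le p_c$, this gives
\[
f(p)\le f(p_0)+C\chi_\sT\int_{p_0}^pf(q)\,{\rm d}q.
\]
Since $\chi_\sT\cdot(p_c-p_0)\le C$, Gr\"onwall's inequality yields
\begin{equation}\label{eq:crit}
\tau_\sT(x)\le C\big(\br{x}^{2-d}+V^{-2/3}\big).
\end{equation}
As $3(d-2)/2>d$, it follows that $\sum_x\tau_\sT(x)^{3/2}\le C$. By Young's convolution inequality, $\nabla\le\|\tau_\sT\|_{3/2}^3\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}(b)]
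Let $n=\lfloor r/4\rfloor\ge r/8$. We claim that, for $p\le p_c$,
\begin{equation}\label{eq:far}
\PP_p(\Delta(x))\le C\max_{|z|\ge n/2}\tau_{\sT,p}(z).
\end{equation}
This is clear if $|x|\ge n/2$. Otherwise, cut the path at its first vertex $y\in\partial Q_n$. Then $\{0\conn y\text{ in }Q_n\}\circ\{y\conn x\}$ occurs and $|x-y|\ge n/2$. The box $Q_n$ is the same graph in $\torus$ as in $\Z^d$, so the BK inequality and Theorem~\ref{thm:Z}(a) give \eqref{eq:far}.

For $p=p_c$, the maximum in \eqref{eq:far} is at most $CV^{-2/3}$ by \eqref{eq:crit}, since $r^{2-d}\le V^{-2/3}$. For $p<p_c$, it is at most
\[
Cr^{2-d}\e^{-cr\sqrt{p_c-p}}+\frac{C}{(p_c-p)V}\le\frac{C}{(p_c-p)V},
\]
by \eqref{eq:sub}, Theorem~\ref{thm:Z}(b) and the bound $\e^{-a}\le a^{-2}$.
\end{proof}

\begin{remark}[Spread-out models]\label{rem:spread}
Like \cite{HS}, we have written the proofs for nearest-neighbor edges. Suppose instead that $x\sim y$ when $0<|x-y|\le\rho$, and that \eqref{eq:hyp} holds. Take $r$ large compared with $\rho$. Replace $\partial Q_n$ by $\{y\colon n-\rho<|y|\le n\}$ throughout, and thicken the faces of boxes in the same way. Build $\sigma_y$ from $R$ steps of length $\rho$, so that the shell in \eqref{eq:glue} is centered at $n+\rho R$ and widened by $\rho$. Finally, replace $2d$ by the degree wherever it counts edges at a vertex. The same proofs then apply, with constants that also depend on $\rho$.
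\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{ABG} L.~Addario-Berry, N.~Broutin and C.~Goldschmidt. The continuum limit of critical random graphs. \emph{Probab. Theory Related Fields} {\bf 152} (2012), 367--406.

\bibitem{Ai} M.~Aizenman. On the number of incipient spanning clusters. \emph{Nuclear Phys. B} {\bf 485} (1997), 551--582.

\bibitem{AN} M.~Aizenman and C.~M.~Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} {\bf 36} (1984), 107--143.

\bibitem{Al} D.~Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.} {\bf 25} (1997), 812--854.

\bibitem{BA} D.~J.~Barsky and M.~Aizenman. Percolation critical exponents under the triangle condition. \emph{Ann. Probab.} {\bf 19} (1991), 1520--1536.

\bibitem{BS} I.~Benjamini and O.~Schramm. Percolation beyond $\Z^d$, many questions and a few answers. \emph{Electron. Commun. Probab.} {\bf 1} (1996), 71--82.

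\bibitem{BN} A.~Blanc-Renaudie and A.~Nachmias. Critical percolation on the discrete torus in high dimensions. arXiv:2512.19672 (2025).

\bibitem{BCHSS1} C.~Borgs, J.~T.~Chayes, R.~van der Hofstad, G.~Slade and J.~Spencer. Random subgraphs of finite graphs: I. The scaling window under the triangle condition. \emph{Random Structures Algorithms} {\bf 27} (2005), 137--184.

\bibitem{BCHSS2} C.~Borgs, J.~T.~Chayes, R.~van der Hofstad, G.~Slade and J.~Spencer. Random subgraphs of finite graphs: II. The lace expansion and the triangle condition. \emph{Ann. Probab.} {\bf 33} (2005), 1886--1944.

\bibitem{CW} A.~Carpenter and W.~Werner. On loops in critical high-dimensional percolation. arXiv:2507.02676 (2025).

\bibitem{CH} S.~Chatterjee and J.~Hanson. Restricted percolation critical exponents in high dimensions. \emph{Comm. Pure Appl. Math.} {\bf 73} (2020), 2370--2429.

\bibitem{DP} H.~Duminil-Copin and R.~Panis. An alternative approach for the mean-field behaviour of spread-out Bernoulli percolation in dimensions $d>6$. arXiv preprint (2024).

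\bibitem{DT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} {\bf 343} (2016), 725--745.

\bibitem{FH} R.~Fitzner and R.~van der Hofstad. Mean-field behavior for nearest-neighbor percolation in $d>10$. \emph{Electron. J. Probab.} {\bf 22} (2017), no.~43.

\bibitem{Gr} G.~Grimmett. \emph{Percolation}, 2nd edition. Springer, 1999.

\bibitem{Ham} J.~M.~Hammersley. Percolation processes: lower bounds for the critical probability. \emph{Ann. Math. Statist.} {\bf 28} (1957), 790--795.

\bibitem{Ha} T.~Hara. Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals. \emph{Ann. Probab.} {\bf 36} (2008), 530--593.

\bibitem{HHS} T.~Hara, R.~van der Hofstad and G.~Slade. Critical two-point functions and the lace expansion for spread-out high-dimensional percolation and related models. \emph{Ann. Probab.} {\bf 31} (2003), 349--408.

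\bibitem{HH1} M.~Heydenreich and R.~van der Hofstad. Random graph asymptotics on high-dimensional tori. \emph{Comm. Math. Phys.} {\bf 270} (2007), 335--358.

\bibitem{HH2} M.~Heydenreich and R.~van der Hofstad. Random graph asymptotics on high-dimensional tori II: volume, diameter and mixing time. \emph{Probab. Theory Related Fields} {\bf 149} (2011), 397--415.

\bibitem{HS} R.~van der Hofstad and A.~Sapozhnikov. Cycle structure of percolation on high-dimensional tori. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 50} (2014), 999--1027. arXiv:1109.1233.

\bibitem{Hu1} T.~Hutchcroft. Power-law bounds for critical long-range percolation below the upper-critical dimension. \emph{Probab. Theory Related Fields} {\bf 181} (2021), 533--570.

\bibitem{Hu2} T.~Hutchcroft. On the derivation of mean-field percolation critical exponents from the triangle condition. \emph{J. Stat. Phys.} {\bf 189} (2022), no.~6.

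\bibitem{HMS} T.~Hutchcroft, E.~Michta and G.~Slade. High-dimensional near-critical percolation and the torus plateau. \emph{Ann. Probab.} {\bf 51} (2023), 580--625.

\bibitem{KN1} G.~Kozma and A.~Nachmias. The Alexander--Orbach conjecture holds in high dimensions. \emph{Invent. Math.} {\bf 178} (2009), 635--654.

\bibitem{KN2} G.~Kozma and A.~Nachmias. Arm exponents in high dimensional percolation. \emph{J. Amer. Math. Soc.} {\bf 24} (2011), 375--409.

\bibitem{PS} R.~Panis and B.~Schapira. On reversing the Simon--Lieb inequality in high-dimensional percolation. arXiv:2605.30299 (2026).

\bibitem{Sa} A.~Sapozhnikov. Upper bound on the expected size of the intrinsic ball. \emph{Electron. Commun. Probab.} {\bf 15} (2010), 297--298.

\end{thebibliography}

\end{document}
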